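\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ud{\mathrm{d}}
\def\Lap{\mathcal{L}}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{key}{Key words}
\newtheorem*{ams}{A.M.S. Classification}

\begin{document}
\title{On the four extinction regimes of branching processes with catastrophes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bansaye, Pardo and Smadi found four regimes for the decay of
$\E[F(\int_0^te^{-\beta K_s}\ud s)]$, where $K$ is a L\'evy process, and deduced the speed of
extinction of stable branching processes with catastrophes. We give a short proof of their
theorem, under weaker assumptions. Rearranging the increments of $K$ shows that the small
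negative moments of the functional solve a linear convolution equation, whose kernel involves
only the one-dimensional marginals of $K$. The regimes then follow from the classical local limit
theorem. No discretization, conditioned process or Wiener--Hopf factorization is needed.
One case of the original statement has to be corrected: in the weakly subcritical regime, when $K$
is a lattice process with a non-zero drift, the constant must be replaced by a periodic function of time.
\end{abstract}

\begin{key} Continuous State Branching Processes, Random Environment, L\'evy processes,
Exponential functionals, Spitzer's identity, Extinction
\end{key}
\begin{ams} 60J80, 60G51, 60K37, 60F05.
\end{ams}

\section{Introduction}

A continuous state branching process (CSBP) with catastrophes describes a large population whose
size is multiplied by random factors at random times. The model is due to Bansaye, Pardo and
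Smadi \cite{BPS}. When the branching mechanism is stable, the probability of being alive at time $t$ takes the form
\[
a_F(t):=\E\left[F\left(\int_0^te^{-\beta K_s}\ud s\right)\right],
\]
where the L\'evy process $K$ represents the environment and $F(y)$ decays like $y^{-1/\beta}$.
The central result of \cite{BPS}, Theorem 7, gives an equivalent of $a_F(t)$ when $K$ does not drift to
$+\infty$. There are one critical and three subcritical regimes, as for Galton--Watson processes in
random environment \cite{GKV,GL}.

The strongly subcritical regime only requires a change of measure. For the three others, the known proofs
rest on substantial theories. In \cite{BPS}, the integral is replaced by a Riemann sum, to which a limit theorem for
random walks on the affine group \cite{GL} and estimates on minima of random walks \cite{Hi98,Ko} are applied;
the mesh is then sent to zero. Palau, Pardo and Smadi \cite{PPS} treat unbounded variation by another
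discretization, again through \cite{GL}. Li and Xu \cite{LX} work with ladder processes and with L\'evy processes
conditioned to stay positive, building on Hirano \cite{Hi01}. They identify the constants, and they assume in the weakly
subcritical regime that $K$ is non-lattice. Patie and Savov \cite{PS} obtain the critical regime in great generality from the
Wiener--Hopf factorization and Bernstein-gamma functions, and Minchev and Savov \cite{MS1} extend that method to heavy
tails.

Our proof starts from an exact equation. Let $\xi$ be a L\'evy process and $I_t=\int_0^te^{\xi_s}\ud s$. For
$\alpha\ge0$ and $\theta>0$ with $\alpha+\theta<1$, the function $m(t)=\E[e^{\theta\xi_t}I_t^{-\alpha-\theta}]$ satisfies
\begin{equation}\label{volterra}
t\,m(t)=\int_0^tm(s)\,\E\big[k(\xi_{t-s})\big]\ud s,\qquad\text{where}\quad
k(x)=\frac{e^{(1-\alpha)x}-e^{\theta x}}{e^x-1}.
\end{equation}
We derive it by expanding integer powers of $I_t$ and moving one piece of the path. When $\xi$ is centered, $\E[k(\xi_t)]$ tends to
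$1/2$ if $\alpha=0$ and is of order $t^{-1/2}$ if $\alpha>0$. Equation \eqref{volterra} turns these two facts into the
rates $t^{-1/2}$ and $t^{-3/2}$ for $m$, and the three delicate regimes follow. The only limit theorems
we quote are the local limit theorem for sums of i.i.d.\ variables, Karamata's Tauberian theorem and the continuity
theorem for Laplace transforms.

Several ingredients have precedents. Equation \eqref{volterra} is an analogue of Spitzer's identity \cite{Sp} for
the maximum, in which the kernel is $\min(e^{-\alpha x},e^{\theta x})$, and such identities are a classical source of
the rate $t^{-3/2}$, see e.g.\ \cite{Ig}. The Laplace transform of \eqref{volterra} is essentially what one gets by
combining the Mellin transform of \cite{PS} with the representation of Bernstein-gamma functions by harmonic potential
measures, see \cite{AJR,MS1} and Section 2 of \cite{MS2}. Other convolution identities for the moments are derived from \cite{PS} in
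\cite{PSS}. The use of Karamata's theorem for the critical moments, and of weak convergence of the laws weighted by a
negative power, is found in \cite{PS,MS1}. For the strongly subcritical regime we follow \cite{BPS,CPY}. What we add is
a direct proof of \eqref{volterra} and the observation that this equation is enough for the three other regimes.

The local limit theorem also reveals an exception. If $K_t$ lives on a lattice which moves with $t$, the
weakly subcritical asymptotics carries a periodic factor, and Theorem 7 a/(iii) of \cite{BPS} is false as stated. We prove
the correct statement in that case, and the original one in all the others.

Section \ref{speed} gives the speed of extinction. The limit theorem from which it follows is stated and proved in Section
\ref{limit}. In Section \ref{lattice} we show that the periodic factor cannot be removed. Two standard estimates on the
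marginals of a L\'evy process are established in Section \ref{aux}.

\section{Speed of extinction of CSBP with catastrophes}\label{speed}

For a real L\'evy process $K$, we write
\[
\phi_K(\lambda)=\log\E\big[e^{\lambda K_1}\big],\qquad \theta_{max}=\sup\{\lambda\ge0:\phi_K(\lambda)<\infty\},\qquad
\phi_K'(0)=\E[K_1].
\]
When $\phi_K'(0)<0<\phi_K'(1)$, we denote by $\tau$ the zero of $\phi_K'$ in $(0,1)$.

We say that $K$ is \emph{lattice} if it has no Gaussian part and its L\'evy measure is non-zero and carried by $h\Z$ for
some $h>0$, which we take maximal. Then $K_t\in\gamma t+h\Z$, where $\gamma$ is the drift. If moreover $\gamma\neq0$, we say
that $K$ is \emph{periodic}, with period $T=h/|\gamma|$. Throughout the paper, the notation $c(t)$, with or without
an index, stands for
\begin{itemize}
\item a positive \emph{constant} if the L\'evy process under consideration is not periodic;
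\item a positive continuous $T$-periodic function if it is periodic.
\end{itemize}

Let now $Y$ be the CSBP with branching mechanism $-g\lambda+c_+\lambda^{1+\beta}$, where $\beta\in(0,1]$, whose value is
multiplied by $x$ at rate $\nu(\ud x)$, as constructed in \cite{BPS}. Let $K_t$ be the sum of $gt$ and of the logarithms
of the factors applied up to time $t$.

\begin{Prop}\label{survival}
Assume that $0<\int(\log x)^2\nu(\ud x)<\infty$, and that $\theta_{max}>1$ if $\phi_K'(0)<0$. For every $x_0>0$, as $t\to\infty$,
\[
\P_{x_0}(Y_t>0)\sim\begin{cases}
c_1x_0\,e^{t\phi_K(1)}&\text{if }\phi_K'(0)<0\text{ and }\phi_K'(1)<0,\\
c_2x_0\,t^{-1/2}e^{t\phi_K(1)}&\text{if }\phi_K'(0)<0\text{ and }\phi_K'(1)=0,\\
c_3(t)\,t^{-3/2}e^{t\phi_K(\tau)}&\text{if }\phi_K'(0)<0\text{ and }\phi_K'(1)>0,\\
c_4\,t^{-1/2}&\text{if }\phi_K'(0)=0.
\end{cases}
\]
The constants are positive, and $c_1,c_2$ do not depend on $x_0$.
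\end{Prop}

\begin{proof}
The explicit formula in Proposition 4 of \cite{BPS} reads $\P_{x_0}(Y_t>0)=a_F(t)$ with
\begin{equation}\label{Fsurv}
F(y)=1-\exp\big\{-x_0(c_+\beta y)^{-1/\beta}\big\}.
\end{equation}
Apply Theorem \ref{main} below, with $C_F=x_0(c_+\beta)^{-1/\beta}$.
\end{proof}

This formula is the only result of \cite{BPS} that we use, and it plays no role in the proof of Theorem \ref{main}.

\section{Limit theorem for exponential functionals}\label{limit}

\begin{Thm}\label{main}
Let $K$ be a L\'evy process, not identically zero, with $\E[K_1^2]<\infty$. Let $\beta>0$ and let $F$ be a positive continuous
function on $[0,\infty)$ such that $F(y)\sim C_Fy^{-1/\beta}$ as $y\to\infty$, with $C_F>0$. The following equivalents hold
as $t\to\infty$.
\begin{enumerate}
\item[a/] Assume that $\phi_K'(0)<0$ and $\theta_{max}>1$.
\begin{enumerate}
\item[(i)] If $\phi_K'(1)<0$, then $a_F(t)\sim c_1C_F\,e^{t\phi_K(1)}$.
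\item[(ii)] If $\phi_K'(1)=0$, then $a_F(t)\sim c_2C_F\,t^{-1/2}e^{t\phi_K(1)}$.
\item[(iii)] If $\phi_K'(1)>0$, then $a_F(t)\sim c_3(t)\,t^{-3/2}e^{t\phi_K(\tau)}$.
\end{enumerate}
\item[b/] If $\phi_K'(0)=0$, then $a_F(t)\sim c_4\,t^{-1/2}$.
\end{enumerate}
Here $c_1,c_2,c_4$ are positive constants, $c_1$ and $c_2$ do not depend on $F$, and $c_3(t)$ is a positive constant unless $K$ is periodic.
\end{Thm}

Theorem 7 of \cite{BPS} requires in addition that $K$ has bounded variation, that $\beta\le1$, that
$\theta_{max}>\beta+1$ in a/(iii) and $\theta_{max}>\beta$ in b/, and that $F$ is non-increasing and of the form
\begin{equation}\label{classBPS}
F(y)=C_F(1+y)^{-1/\beta}\big[1+(1+y)^{-\varsigma}\rho(y)\big],\qquad\varsigma\ge1,\quad \rho\text{ bounded and Lipschitz}.
\end{equation}

The proof has three steps. We establish \eqref{volterra} (Lemma \ref{identity}), read off the behavior of its solution
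(Lemma \ref{moments}), and pass from powers to general functions (Lemma \ref{functions}). The theorem then follows by a
change of measure.

For a L\'evy process $\xi$, we set
\[
I_t=\int_0^te^{\xi_s}\ud s,\qquad J_t=e^{-\xi_t}I_t,\qquad I_t^-=\int_0^te^{-\xi_s}\ud s.
\]
Time reversal (Lemma II.2 in \cite{Be}) and Jensen's inequality give, for $\theta>0$,
\begin{equation}\label{dual}
(J_t,\xi_t)\overset{(d)}{=}(I^-_t,\xi_t),\qquad\qquad\E\big[J_1^{-\theta}\big]\le\int_0^1\E\big[e^{\theta\xi_s}\big]\ud s.
\end{equation}
The letter $C$ denotes a finite constant which may change from line to line.

\subsection{A convolution identity}

\begin{Lem}\label{identity}
For every L\'evy process $\xi$, every $t>0$ and all non-negative Borel functions $f$ and $H$,
\begin{equation}\label{id}
t\,\E\left[H(\xi_t)\int_0^1f(vI_t)\,\ud v\right]
=\int_0^t\E\left[H(\xi_t)\int_0^1f\Big(\big(1-v+ve^{\xi_t-\xi_s}\big)I_s\Big)\ud v\right]\ud s.
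\end{equation}
\end{Lem}

\begin{proof}
Each side is the integral of $f\otimes H$ against a measure of mass $t$, so we may take $f$ and $H$ bounded and continuous.

Suppose first that $\xi$ has bounded variation, and let $V_t$ be its total variation on $[0,t]$. The pair $Z=(\xi,V)$ is a L\'evy
process. We prove \eqref{id} with $H(\xi_t)$ replaced by $W(Z_t):=H(\xi_t)\mathbf 1_{\{V_t\le R\}}$, which suffices on letting $R\to\infty$. On
$\{V_t\le R\}$ all the arguments of $f$ lie in $[0,te^R]$. By Weierstrass' theorem, it is thus enough to treat
$f(y)=(n+1)y^n$, for which the claim is
\begin{equation}\label{poly}
t\,\E\big[W(Z_t)I_t^n\big]=\sum_{j=0}^n\int_0^t\E\big[W(Z_t)I_s^n\,e^{j(\xi_t-\xi_s)}\big]\ud s.
\end{equation}
Write $I_t^n$ as $n!$ times the integral of $\exp(\xi_{s_1}+\dots+\xi_{s_n})$ over $0<s_1<\dots<s_n<t$. These points cut $[0,t]$
into intervals of lengths $l_n,\dots,l_0$, from left to right, and the increment of $\xi$ over the interval of length $l_j$ is counted $j$
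times in the exponent. Hence, with independent copies $Z^j=(\xi^j,V^j)$ of $Z$,
\[
\E\big[W(Z_t)I_t^n\big]=n!\int_{\Sigma_t}\Phi(l)\,\ud l,\qquad
\Phi(l):=\E\bigg[W\Big(\sum_{j=0}^nZ^j_{l_j}\Big)\exp\Big(\sum_{j=0}^nj\,\xi^j_{l_j}\Big)\bigg],
\]
where $\Sigma_t=\{l\in\R_+^{n+1}:l_0+\dots+l_n=t\}$ and $\ud l$ is Lebesgue measure in any $n$ of the coordinates.

Expand the $j$-th term on the right of \eqref{poly} in the same way. There is one more interval, $[s,t]$, of length $r=t-s$,
and its increment is counted $j$ times. As increments are independent and stationary, this interval can be merged with the one of length
$l_j$. Denoting by $\mathbf e_j$ the $j$-th unit vector, the term equals
\[
n!\int_0^t\ud r\int_{\Sigma_{t-r}}\Phi(l+r\mathbf e_j)\,\ud l=n!\int_{\Sigma_t}l_j\,\Phi(l)\,\ud l.
\]
Since $l_0+\dots+l_n=t$, summing over $j$ gives \eqref{poly}.

For a general $\xi$, apply this to the compound Poisson processes $s\mapsto\xi_{N_{ns}/n}$, where $N$ is an independent Poisson
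process of rate one. Almost surely, they are locally bounded uniformly in $n$ and converge to $\xi_s$ at every continuity point $s$ of $\xi$, in particular at $t$. So
\eqref{id} passes to the limit.
\end{proof}

\subsection{Asymptotic behavior of the small negative moments}

In this subsection and the next one, $\E[\xi_1]=0$ and $\sigma^2:=\E[\xi_1^2]\in(0,\infty)$. We need two standard facts about the law of
$\xi_t$, whose proofs are given in Section \ref{aux}.

\begin{Lem}\label{marginals}
Let $k$ be continuous on $\R$, and let $w$ be bounded, non-increasing and integrable on $\R_+$.
\begin{enumerate}
\item[(i)] If $|k(x)-\mathbf 1_{\{x>0\}}|\le w(|x|)$, then $\int_1^\infty\big|\E[k(\xi_t)]-\frac12\big|\,t^{-1}\ud t<\infty$.
\item[(ii)] If $|k(x)|\le w(|x|)$, then $\sqrt t\,\E[k(\xi_t)]$ is bounded and $\sqrt t\,\E[k(\xi_t)]-\ell(t)\to0$ as $t\to\infty$, where, for $t\in\R$,
\[
\sqrt{2\pi\sigma^2}\;\ell(t):=\begin{cases}\int_\R k(x)\ud x&\text{if $\xi$ is not lattice},\\[1mm]
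h\sum_{j\in\Z}k(\gamma t+jh)&\text{if $\xi$ is lattice, with span $h$ and drift $\gamma$}.\end{cases}
\]
\end{enumerate}
\end{Lem}

\begin{Lem}\label{moments}
Let $\alpha\ge0$ and $\theta>0$ satisfy $\alpha+\theta<1$, and let $m(t)=m_{\alpha,\theta}(t):=\E[I_t^{-\alpha}J_t^{-\theta}]$. As $t\to\infty$,
\begin{enumerate}
\item[(i)] if $\alpha=0$, then $m(t)\sim c\,t^{-1/2}$ for a positive constant $c$;
\item[(ii)] if $\alpha>0$, then $m(t)\sim c_{\alpha,\theta}(t)\,t^{-3/2}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $a=\alpha+\theta$, and let $S$ be the exit time of $\xi$ from $[-1,1]$. Doob's inequality gives $\P(S\le s)\le\sigma^2s$, so
$\E[S^{-a}]<\infty$. Both $I_t$ and $I_t^-$ are at least $(t\wedge S)/e$. By \eqref{dual},
\[
m(t)\le\E[I_t^{-a}]+\E[J_t^{-a}]\le C(1+t^{-a}).
\]
Hence the Laplace transform $\Lap m(q)=\int_0^\infty e^{-qt}m(t)\ud t$ exists for $\operatorname{Re}q>0$.

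Take $f(y)=(1-a)y^{-a}$ and $H(x)=e^{\theta x}$ in \eqref{id}. Since
\[
(1-a)\int_0^1(1-v+ve^x)^{-a}\ud v=\frac{e^{(1-a)x}-1}{e^x-1}
\]
and $\xi_t-\xi_s$ is independent of $(I_s,\xi_s)$, we get \eqref{volterra}, that is,
\begin{equation}\label{conv}
t\,m(t)=\int_0^tm(s)u(t-s)\ud s,\qquad u(t):=\E[k(\xi_t)].
\end{equation}
The kernel $k$ is continuous and $0<k(x)\le\min(e^{-\alpha x},e^{\theta x})$, so that $0<u\le1$. Equation \eqref{conv} gives
$(\Lap m)'=-\Lap m\cdot\Lap u$, whence
\begin{equation}\label{spitzer}
\Lap m(q)=\Lap m(1)\exp\left\{\int_0^\infty\frac{e^{-qt}-e^{-t}}{t}\,u(t)\ud t\right\},\qquad\operatorname{Re}q>0.
\end{equation}

(i) Here $1-k(x)\le e^{-(1-\theta)x}$ for $x>0$, so Lemma \ref{marginals} (i) applies. Write $u=\frac12+(u-\frac12)$ in
\eqref{spitzer}. The first part contributes $-\frac12\log q$ to the exponent, and the second has a finite limit as
$q\downarrow0$. Thus $\Lap m(q)\sim c'q^{-1/2}$ with $c'>0$. Moreover $m(t)=\E[(I_t^-)^{-\theta}]$ is monotone, so Karamata's
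theorem (Theorem 4 in Section XIII.5 of \cite{Fe}) gives $m(t)\sim c'(\pi t)^{-1/2}$.

(ii) Now Lemma \ref{marginals} (ii) applies, and $u(t)\le Ct^{-1/2}$. Letting $q\downarrow0$ in \eqref{spitzer} shows that $m$
is integrable, and then \eqref{conv} gives $m(t)\le C/t$. Split the integral in \eqref{conv} at $t/2$:
\[
A(t):=\int_0^{t/2}m(s)u(t-s)\ud s\le\frac C{\sqrt t},\qquad
B(t):=\int_{t/2}^tm(s)u(t-s)\ud s\le C\sqrt t\sup_{[t/2,t]}m.
\]
The bound $m(t)\le C/t$ yields $B(t)\le Ct^{-1/2}$, hence $m(t)\le Ct^{-3/2}$, hence $B(t)\le C/t$. Therefore, by dominated convergence,
\begin{equation}\label{const}
t^{3/2}m(t)=\sqrt t\,A(t)+o(1)=c_{\alpha,\theta}(t)+o(1),\qquad c_{\alpha,\theta}(t):=\int_0^\infty m(s)\ell(t-s)\ud s.
\end{equation}
Like $\ell$, the function $c_{\alpha,\theta}$ is positive and continuous, $T$-periodic if $\xi$ is periodic, and constant otherwise.
\end{proof}

\subsection{From the moments to general functions}

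We use the continuity theorem in the following form (see \cite{Cu}; the proof is the same in every dimension). If the Laplace
transforms of finite measures $\mu_n$ on $\R^d$ converge to finite limits in a neighborhood of the origin, then $\mu_n$ converges
weakly to a finite measure, which is determined by these limits.

\begin{Lem}\label{functions}
Let $\alpha\in[0,1)$ and $\theta>0$. Assume that $\alpha+\theta<1$ or that $\E[e^{\theta\xi_1}]<\infty$. Let $f$ be positive and
continuous on $(0,\infty)^2$, with $f(y,z)\le Cy^{-\alpha}z^{-\theta}$. As $t\to\infty$,
\begin{enumerate}
\item[(i)] if $\alpha=0$ and $f$ depends only on $z$, then $\E[f(J_t)]\sim c\,t^{-1/2}$ for a positive constant $c$;
\item[(ii)] if $\alpha>0$, then $\E[f(I_t,J_t)]\sim c(t)\,t^{-3/2}$.
\end{enumerate}
\end{Lem}

\begin{proof}
We start with (ii). Take $\varepsilon=\theta$ if $\alpha+\theta<1$, and any $\varepsilon\in(0,1-\alpha)$ otherwise, so that
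$\varepsilon\le\theta$. Let $t_n\to\infty$. If $\xi$ is periodic, assume also that $t_n\to r$ modulo $T$; if not, nothing below
depends on $r$. Consider the finite measures
\[
\mu_n(\ud y,\ud z)=t_n^{3/2}\,y^{-\alpha}z^{-\varepsilon}\,\P(I_{t_n}\in\ud y,\,J_{t_n}\in\ud z).
\]
By Lemma \ref{moments}, $\int y^{-\alpha'}z^{-\varepsilon'}\ud\mu_n\to c_{\alpha+\alpha',\varepsilon+\varepsilon'}(r)$ for
all $(\alpha',\varepsilon')$ near $(0,0)$. The continuity theorem, in the coordinates $(\log y,\log z)$, shows that $\mu_n$ converges weakly to a
measure $\mu^r$ on $(0,\infty)^2$, which has mass $c_{\alpha,\varepsilon}(r)>0$ and depends on $(t_n)$ only through $r$. We claim that
\begin{equation}\label{limitf}
t_n^{3/2}\,\E[f(I_{t_n},J_{t_n})]=\int y^\alpha z^\varepsilon f\,\ud\mu_n\longrightarrow
\int y^\alpha z^\varepsilon f\,\ud\mu^r=:c(r)\in(0,\infty).
\end{equation}
The integrand is positive, continuous and at most $Cz^{\varepsilon-\theta}$. So the claim is clear if $\varepsilon=\theta$, and otherwise we only need
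uniform integrability near $z=0$.

Write $J_{t+1}=e^{-\eta}J_t+J'$, where $(\eta,J')$ is distributed as $(\xi_1,J_1)$ and independent of $(I_t,J_t)$. Then
$J_{t+1}^{-\theta}\le(e^{-\eta}J_t)^{-\varepsilon}(J')^{\varepsilon-\theta}$. Since also $J_{t+1}\ge J'$ and $I_{t+1}\ge I_t$,
\[
\E\big[I_{t+1}^{-\alpha}J_{t+1}^{-\theta};\,J_{t+1}<\delta\big]\le
m_{\alpha,\varepsilon}(t)\;\E\big[e^{\varepsilon\xi_1}J_1^{\varepsilon-\theta};\,J_1<\delta\big].
\]
The last expectation vanishes as $\delta\to0$, because $e^{\varepsilon\xi_1}J_1^{\varepsilon-\theta}\le e^{\theta\xi_1}+J_1^{-\theta}$,
which is integrable by \eqref{dual}. As $m_{\alpha,\varepsilon}(t)=O(t^{-3/2})$, this proves \eqref{limitf}.

If $\xi$ is not periodic, (ii) is proved. If it is, the validity of \eqref{limitf} for all sequences $t_n\to r$ modulo $T$ implies that
$c$ is continuous, by a diagonal argument, and that $t^{3/2}\E[f(I_t,J_t)]-c(t)\to0$, by compactness of $\R/T\Z$.

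For (i), repeat the argument with $\alpha=0$ and the measures $t_n^{1/2}z^{-\varepsilon}\P(J_{t_n}\in\ud z)$ on $(0,\infty)$, where $t_n\to\infty$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put $p=1/\beta$, and note that $y^bF(y)$ is bounded for every $b\in[0,p]$.

\begin{proof}[Proof of b/]
Take $\xi=\beta K$. By \eqref{dual}, $a_F(t)=\E[F(J_t)]$. Apply Lemma \ref{functions} (i) with $\theta=\min(p,1/2)$.
\end{proof}

\begin{proof}[Proof of a/]
Take $\xi=-\beta K$. For $\lambda\in(0,1]$, let $\P^{(\lambda)}$ be the Esscher transform of $\P$, whose density up to time $t$ is
$e^{\lambda K_t-t\phi_K(\lambda)}$. Under $\P^{(\lambda)}$, $\xi$ is a L\'evy process with mean $-\beta\phi_K'(\lambda)$ and
finite variance $\beta^2\phi_K''(\lambda)$. This variance is positive in (ii) and (iii), where $\phi_K'$ is not constant.
The process $\xi$ is periodic exactly when $K$ is periodic under $\P$, and with the same period. With $\theta=\lambda p$, we have
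$e^{-\lambda K_t}=e^{\theta\xi_t}=(I_t/J_t)^\theta$. Hence $\E^{(\lambda)}[e^{\theta\xi_1}]=e^{-\phi_K(\lambda)}<\infty$ and
\begin{equation}\label{tilt}
a_F(t)\,e^{-t\phi_K(\lambda)}=\E^{(\lambda)}\big[I_t^\theta F(I_t)\,J_t^{-\theta}\big].
\end{equation}
Let $G(y)=y^pF(y)$. This function is bounded and tends to $C_F$ at infinity.

(i) Take $\lambda=1$. By \eqref{dual}, the right-hand side of \eqref{tilt} equals $\E^{(1)}[G(e^{\xi_t}I_t^-)(I_t^-)^{-p}]$. Under
$\P^{(1)}$, $\xi_t/t$ has a positive limit a.s., so $I_\infty^-<\infty$ and $G(e^{\xi_t}I_t^-)\to C_F$. For $t\ge1$ the
integrand is at most $C(I_1^-)^{-p}$, which is integrable by \eqref{dual}. The limit is therefore $c_1C_F$, with
$c_1=\E^{(1)}[(I_\infty^-)^{-p}]\in(0,\infty)$.

(ii) Take $\lambda=1$ again; now $\xi$ is centered. Lemma \ref{functions} gives
\[
\E^{(1)}\big[J_t^{-p}\big]\sim c_2t^{-1/2}\qquad\text{and}\qquad\E^{(1)}\big[I_t^{-1/2}J_t^{-p}\big]=O(t^{-3/2}).
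\]
For every $\delta>0$ there is a constant $C_\delta$ such that $|G(y)-C_F|\le\delta+C_\delta y^{-1/2}$ for all $y>0$. Thus
$\E^{(1)}[G(I_t)J_t^{-p}]\sim c_2C_Ft^{-1/2}$.

(iii) Take $\lambda=\tau$, so that $\xi$ is centered and $\theta<p$. Apply Lemma \ref{functions} (ii) to
$f(y,z)=y^\theta F(y)z^{-\theta}$, with $\alpha=\min(p-\theta,1/2)$.
\end{proof}

\section{Application to lattice environments}\label{lattice}

This section is not needed for Theorem \ref{main}. It shows that $c_3(t)$ cannot be replaced by a constant.

\begin{Prop}\label{counter}
In case a/(iii) of Theorem \ref{main}, assume that $\beta=1$ and that $K$ is periodic. Then there exists $b>0$ such that the function
$c_3=c_3^b$ associated with $y\mapsto F(by)$ is not constant.
\end{Prop}

\begin{proof}
We work with $\xi=-K$ under $\P^{(\tau)}$, and $h,\gamma$ denote its span and drift. Let $\theta=\tau$, $\alpha\in(0,1-\tau)$ and $a=\alpha+\theta$. By \eqref{tilt} and
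\eqref{limitf}, $c_3^b(r)=\int y^aF(by)\,\ud\mu^r$, where $\mu^r$ does not depend on $b$ and has mass $c_{\alpha,\theta}(r)$. Hence
\[
\int_0^\infty c_3^b(r)\,b^{a-1}\ud b=c_{\alpha,\theta}(r)\int_0^\infty F(v)v^{a-1}\ud v,
\]
and the last integral is positive and finite. So it is enough to show that $c_{\alpha,\theta}$ is not constant. By \eqref{const}, its
Fourier coefficient at the frequency $\omega=2\pi\gamma/h$ is
\[
\frac1T\int_0^Tc_{\alpha,\theta}(t)e^{-i\omega t}\ud t=\frac{\Lap m(i\omega)}{\sqrt{2\pi\sigma^2}}\int_\R k(x)e^{-2\pi ix/h}\ud x.
\]
Since $m$ is integrable and $u(t)\le Ct^{-1/2}$, formula \eqref{spitzer} extends by continuity to $\operatorname{Re}q=0$. Thus $\Lap m(i\omega)\ne0$.
Finally, expanding $1/(1-e^x)$ in a geometric series on each half-line gives, for real $v$,
\[
\int_\R k(x)e^{ivx}\ud x=\sum_{n\in\Z}\Big(\frac1{n+\theta+iv}-\frac1{n+1-\alpha+iv}\Big)
=\frac{\pi\sin\pi(\alpha+\theta)}{\sin\pi(\theta+iv)\,\sin\pi(\alpha-iv)}\neq0.\qedhere
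\]
\end{proof}

For an example, let $N$ be a Poisson process of rate one and
\[
K_t=gt-N_t\log2,\qquad \tfrac12\log2<g<\log2.
\]
This is the environment of the cell division model in Section 5 of \cite{BPS} when the parasites are shared equally between the
two daughter cells. We have $\theta_{max}=\infty$ and $\phi_K'(0)=g-\log2<0<g-\frac12\log2=\phi_K'(1)$. The functions
$y\mapsto1/(1+by)$ are of the form \eqref{classBPS}, with $\beta=\varsigma=1$ and $\rho(y)=(b-1)(1+y)/(1+by)$. All the
hypotheses of Theorem 7 a/(iii) in \cite{BPS} are therefore met, and its conclusion fails for some $b$. For the function \eqref{Fsurv}, changing
$b$ amounts to changing $x_0$, so the normalized survival probability also oscillates for some initial sizes.

\section{Auxiliary results}\label{aux}

It remains to prove Lemma \ref{marginals}. Recall that $\xi$ is centered, with variance $\sigma^2\in(0,\infty)$.

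\subsection{The local limit theorem}

\begin{proof}[Proof of Lemma \ref{marginals} (ii)]
Let $l=h$ if $\xi$ is lattice, in which case $h$ is the maximal span of $\xi_1$. Otherwise $\xi_1$ is not carried by any arithmetic progression, and we let $l>0$ be arbitrary.
The local limit theorems of Gnedenko (Section XV.5 in \cite{Fe}) and Stone \cite{St} state that, along the integers,
\[
\sup_{x\in\R}\Big|\sqrt{2\pi\sigma^2n}\;\P(x\le\xi_n<x+l)-l\,e^{-x^2/(2\sigma^2n)}\Big|\longrightarrow0.
\]
Condition on $\xi_t-\xi_{\lfloor t\rfloor}$, whose variance is at most $\sigma^2$. It follows that
$\sqrt{2\pi\sigma^2t}\,\P(x\le\xi_t<x+l)$ is bounded in $(t,x)$ and tends to $l$ as $t\to\infty$, locally uniformly in $x$. Summing over
intervals of length $l$, the boundedness gives
\begin{equation}\label{conc}
\E\big[w(|\xi_t|)\big]\le Ct^{-1/2}\qquad(t>0),
\end{equation}
and shows that the contribution of $\{|\xi_t|>R\}$ to $\sqrt t\,\E[k(\xi_t)]$ tends to $0$ as $R\to\infty$, uniformly in $t$. On $[-R,R]$,
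we sum over the points of $\gamma t+h\Z$ in the lattice case, and we approximate $k$ uniformly by step functions otherwise.
\end{proof}

\subsection{The Spitzer--Ros\'en estimate}

For random walks and $k=\mathbf 1_{(0,\infty)}$, part (i) is Ros\'en's theorem \cite{Ro}, which refines a result of Spitzer. We include the short Fourier
argument.

\begin{proof}[Proof of Lemma \ref{marginals} (i)]
Write $\E[e^{iv\xi_t}]=e^{t\Psi(v)}$, and choose $\delta>0$ such that $\operatorname{Re}\Psi(v)\le-\sigma^2v^2/4$ on $[0,\delta]$.
Let $L$ be independent of $\xi$, with density proportional to $x^{-4}\sin^4(\delta x/4)$. It is symmetric and integrable, and its
characteristic function $\chi$ vanishes outside $[-\delta,\delta]$. Since $|k(x)-\P(x+L>0)|\le w(|x|)+\P(L\ge|x|)$, the bound
\eqref{conc} allows us to replace $\E[k(\xi_t)]$ by $\P(\xi_t+L>0)$. By Fourier inversion,
\[
\Big|\P(\xi_t+L>0)-\frac12\Big|=\frac1\pi\left|\int_0^\delta\chi(v)\operatorname{Im}e^{t\Psi(v)}\frac{\ud v}v\right|
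\le t\int_0^\delta e^{-t\sigma^2v^2/4}\,|\operatorname{Im}\Psi(v)|\frac{\ud v}v.
\]
If $\Pi$ is the L\'evy measure of $\xi$, then $\operatorname{Im}\Psi(v)=\int(\sin vx-vx)\Pi(\ud x)$. The integral of the
right-hand side against $\ud t/t$ is thus at most
\[
\frac4{\sigma^2}\int_0^\delta|\operatorname{Im}\Psi(v)|\frac{\ud v}{v^3}
\le\frac4{\sigma^2}\int_\R x^2\,\Pi(\ud x)\int_0^\infty\frac{v-\sin v}{v^3}\,\ud v<\infty.\qedhere
\]
\end{proof}

\end{document}
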